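\documentclass[11pt,reqno,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of exact controllability\\ for quasi-linear perturbations of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
We give an elementary proof of the theorem of Baldi, Floridia and Haus on the local exact controllability of quasi-linear perturbations of KdV on the circle, in any time and from any open set.
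Differentiating the equation turns it into a problem in $L^2$.
One commutator identity shows that the Gramian of the corresponding linear problem is close in operator norm to that of the Airy equation, and Schauder's fixed point theorem completes the proof.
We use no Nash--Moser iteration, paradifferential calculus, reduction to constant coefficients or Ingham inequality.
The data may be taken in $H^{10}$, and there is no loss of regularity.
\emph{MSC2020:} 35Q53, 93B05.
\end{small}

\bigskip

\noindent\emph{Contents.}
\ref{sec:intro} Introduction ---
\ref{sec:red} Reduction to a problem in $L^2$ ---
\ref{sec:gram} Invertibility of the Gramian ---
\ref{sec:con} Controllability ---
\ref{sec:proof} Proof of the main result ---
\ref{sec:WP} Appendix A. Well-posedness of linear operators ---
\ref{sec:std} Appendix B. Products and compositions.

\section{Introduction}\label{sec:intro}

When a nonlinearity contains as many derivatives as the linear part of an equation, controllability cannot be deduced from the linear case by the usual contraction argument. This paper concerns that situation for the equation
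\begin{equation}\label{eq}
u_t+u_{xxx}+\mN(x,u,u_x,u_{xx},u_{xxx})=f,\qquad (t,x)\in[0,T]\times\T,
\end{equation}
where $\T=\R/2\pi\Z$, the unknown $u$ is real, and the control $f$ is supported in a given open set $\omega\subset\T$.

For KdV itself, internal controllability on the circle was proved by Russell and Zhang \cite{RZ}, and for large data by Laurent, Rosier and Zhang \cite{LRZ}. The quasi-linear case is due to Baldi, Floridia and Haus \cite{BFH}. They conjugate the linearized operator to constant coefficients, up to a bounded remainder, by five transformations. They carry Ingham's inequality back through these, prove tame estimates for the control in higher Sobolev norms, and conclude with a Nash--Moser theorem. Baldi and Haus \cite{BH} removed the small loss of regularity in \cite{BFH} by combining the same linear analysis with a sharper Nash--Moser theorem. This method has also been applied to Schr\"odinger equations \cite{BHM} and water waves \cite{HP}.

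A second method is paradifferential. It was developed for water waves by Alazard, Baldi and Han-Kwan \cite{ABH} and Zhu \cite{Zhu}, and for Schr\"odinger equations by Iandoli and Niu \cite{IN}. It is noted in \cite{BFH} that it could be adapted to \eqref{eq}. Besides observability in $L^2$, it requires higher regularity and contraction estimates for the control operator. For a perturbative approach to other quasi-linear reversible equations, see Zhang \cite{Zhang}.

Our purpose is to prove the theorem of \cite{BFH} by solving a single linear control problem, in $L^2$ only. The proof is self-contained apart from textbook functional analysis.

\subsection{Main result}

The hypotheses on $\mN:\T\times\R^4\to\R$ are those of \cite{BFH}. The first is
\begin{equation}\label{quad}
|\mN(x,z)|\le C|z|^2\qquad\text{for } z=(z_0,z_1,z_2,z_3),\ |z|\le1 .
\end{equation}
The second is that, for some functions $\mF,\mN_0$ on $\T\times\R^2$,
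\begin{equation}\label{ham}
\mN(x,u,u_x,u_{xx},u_{xxx})=\pa_x\{(\pa_u\mF)(x,u,u_x)\}-\pa_x^2\{(\pa_{u_x}\mF)(x,u,u_x)\}+\mN_0(x,u,u_x).
\end{equation}

\emph{Notations.} We write $H^s=H^s(\T,\R)$, with norm $\|\cdot\|_s$, and $\|h\|_{T,s}=\sup_{t\in[0,T]}\|h(t)\|_s$. The scalar product of $L^2=H^0$ is $\la\cdot,\cdot\ra$, and $\|\cdot\|$ is the operator norm on $L^2$. The orthogonal projection on trigonometric polynomials of degree at most $n$ is $\Pi_n$. Unless stated otherwise, constants depend only on $k,T,\omega,\mN$.

\begin{theorem}[Exact controllability]\label{thm:main}
Let $k\ge10$ be an integer, and let $\mN\in C^{k+2}$ satisfy \eqref{quad} and \eqref{ham}. For every $T>0$ and every nonempty open set $\omega\subset\T$ there are $\delta_*,C>0$ such that the following holds. If $u_{in},u_{end}\in H^k$ and
\[
\delta:=\|u_{in}\|_k+\|u_{end}\|_k\le\delta_*,
\]
then there exist
\[
u,f\in C([0,T],H^k)\cap C^1([0,T],H^{k-3})\cap C^2([0,T],H^{k-6})
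\]
solving \eqref{eq}, with $f(t,x)=0$ for $x\notin\omega$, $u(0)=u_{in}$, $u(T)=u_{end}$, and
\begin{equation}\label{bound}
\sum_{i=0}^2\big(\|\pa_t^iu\|_{T,k-3i}+\|\pa_t^if\|_{T,k-3i}\big)\le C\delta .
\end{equation}
For this $f$, the function $u$ is the only solution of \eqref{eq} in $C([0,T],H^9)\cap C^1([0,T],H^6)$ with initial value $u_{in}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorem 1.1 of \cite{BFH}, with the explicit constants $s_1=10$ and $r=12$. It also gives the endpoint $s=s_1$, first obtained in \cite{BH}. The higher regularity statements of \cite{BH}, where smallness is required only in a low norm, are not part of the theorem of \cite{BFH} and are not treated here.
\end{remark}

\subsection{Description of the proof}

We apply $\Lambda=\pa_x^k+2$ to \eqref{eq}. The function $U=\Lambda u$ solves
\[
U_t+U_{xxx}+E(u)U=\Lambda f-R(u),
\]
where $E(u)$ is a small differential operator of order three whose coefficients involve only four derivatives of $u$, and the quadratic term $R(u)$ involves only $k-1$ derivatives. After freezing $u$ in $E$ and $R$, we have a linear control problem for $U$ in $L^2$, whose coefficients and source depend compactly on $u\in H^k$. So a bound and a continuity property in $L^2$ are enough for Schauder's theorem.

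To solve the linear problem we invert a Gramian
\[
G=\int_0^T\theta(t)\,S(T,t)\,B\,S(t,T)\,dt ,
\]
where $S$ is the propagator of $\pa_t+\pa_x^3+E$, and $\theta$ and $B$ localize in time and space. The propagator is not close in norm to the Airy group, as the example $E=\e\pa_x^3$ shows. The main point of the paper is that $G$ is nevertheless close in norm to the Airy Gramian. Indeed,
\[
B=I+[\pa_x^3,M]+\text{compact}
\]
for a fixed operator $M$ of order $-2$. The identity commutes with $S$. The commutator is a time derivative along the flow, up to the term $[E,M]$, which has order zero and is small. What remains is compact, and on compact terms strong convergence of the propagators is enough.

The ingredients have well-known sources. Differentiating a KdV-type equation and estimating it with a weight is the method of Craig, Kappeler and Strauss \cite{CKS}; see also Mietka \cite{Mietka} and Akhunov, Ambrose and Wright \cite{AAW}. Multipliers of order $-2$ are used in \cite{LRZ} to propagate compactness for KdV, in the spirit of Dehman, G\'erard and Lebeau \cite{DGL}. The Gramian is a variant of Lions' HUM operator \cite{Lions}, whose structure modulo smoothing terms was studied for waves by Dehman and Lebeau \cite{DL}. The treatment of its kernel is the argument of Bardos, Lebeau and Rauch \cite{BLR}. Compactness fixed point methods in exact controllability go back at least to Zuazua \cite{Zuazua}. Our contribution is the norm continuity of $G$ under third order perturbations, and its use to bypass the machinery described above.

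\subsection{Organization of the paper}

Section \ref{sec:red} derives the equation for $\Lambda u$ and states the properties of the propagator. Section \ref{sec:gram} inverts the Gramian, and Section \ref{sec:con} solves the linear control problem. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The propagator is constructed in Section \ref{sec:WP}. Section \ref{sec:std} records two standard facts on Sobolev spaces.

\section{Reduction to a problem in $L^2$}\label{sec:red}

\subsection{Step 1. Differentiation of the equation}

Let $\Lambda:=\pa_x^k+2$. Its symbol $(in)^k+2$ does not vanish on $\Z$, so $\Lambda:H^{s+k}\to H^s$ is an isomorphism for all $s$.

We write $z_j$ for the variable that stands for $\pa_x^ju$, and $D:=\pa_x+\sum_{j\ge0}z_{j+1}\pa_{z_j}$ for the total derivative. Then
\begin{equation}\label{comm}
\pa_{z_j}D=D\pa_{z_j}+\pa_{z_{j-1}}\qquad(\pa_{z_{-1}}:=0).
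\end{equation}
Let $a_i:=\pa_{z_i}\mN$. Hypothesis \eqref{ham} reads $\mN=D\mF_{z_0}-D^2\mF_{z_1}+\mN_0$, so \eqref{comm} gives $a_3=-\mF_{z_1z_1}$ and $a_2=-2D\mF_{z_1z_1}$. Hence
\begin{equation}\label{structure}
a_3=a_3(x,z_0,z_1),\qquad a_2=2Da_3 .
\end{equation}
This is the only consequence of \eqref{ham} that we use.

\begin{lemma}\label{lem:diff}
There are functions $\beta_0,\dots,\beta_3\in C^{k-2}(\T\times\R^5)$ and $\varrho\in C^2(\T\times\R^k)$, with $\beta_j(x,0)=0$ and $\varrho(x,z)=O(|z|^2)$ as $z\to0$, having the following property. Set
\[
b_j(u):=\beta_j(x,u,\dots,\pa_x^4u),\qquad E(u):=\sum_{j=0}^3b_j(u)\pa_x^j,\qquad R(u):=\varrho(x,u,\dots,\pa_x^{k-1}u).
\]
Then for all $u\in H^k$ one has $b_3(u)=a_3(x,u,u_x)$, $b_2(u)=(k+2)\pa_xb_3(u)$, and
\begin{equation}\label{diffeq}
\Lambda\big[\mN(x,u,u_x,u_{xx},u_{xxx})\big]=E(u)\Lambda u+R(u)\qquad\text{in }H^{-3}.
\end{equation}
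\end{lemma}

\begin{proof}
Iterating \eqref{comm} gives $\pa_{z_m}D^k=\sum_l\binom klD^{k-l}\pa_{z_{m-l}}$. For $0\le j\le3$ we define
\[
\beta_j:=\pa_{z_{k+j}}D^k\mN=\sum_{i=j}^3\binom k{i-j}D^{i-j}a_i .
\]
By \eqref{structure}, these functions depend only on $x,z_0,\dots,z_4$. Moreover $\beta_3=a_3$ and $\beta_2=a_2+kDa_3=(k+2)Da_3$. The function
\[
\varrho:=D^k\mN+2\mN-\sum_{j=0}^3\beta_j\,(z_{k+j}+2z_j)
\]
has zero derivative in $z_k,\dots,z_{k+3}$, so it depends only on $x,z_0,\dots,z_{k-1}$.

By \eqref{quad}, on $\{z=0\}$ the $a_i$ vanish and $\mN$ vanishes to second order. Both properties are preserved by $D$, which gives the stated behaviour of $\beta_j$ and $\varrho$. For smooth $u$, \eqref{diffeq} is the definition of $\varrho$. Both sides are continuous from $H^k$ to $H^{-3}$ by Lemma \ref{lem:std}, so the identity extends by density.
\end{proof}

\subsection{Step 2. Frozen coefficients}

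For an operator $E=\sum_{j=0}^3b_j(t,x)\pa_x^j$ with real coefficients we set
\[
|E|:=\sum_{j=0}^3\Big(\|b_j\|_{T,6}+\sup_{t\ne t'}\frac{\|b_j(t)-b_j(t')\|_3}{|t-t'|}\Big),\qquad
A:=\pa_x^3+E,\qquad \mL:=\pa_t+A .
\]
By Lemma \ref{lem:std}$(i)$,
\begin{equation}\label{Emap}
\|E(t)h\|_{s-3}\le C|E|\,\|h\|_s,\qquad s=-3,0,3,
\end{equation}
and for $s=0,3$ the operator $E(t):H^s\to H^{s-3}$ is Lipschitz in $t$. We call $E$ \emph{$\e$-admissible} if $b_2=(k+2)\pa_xb_3$ and $|E|\le\e$. We denote by $Z$ the space of bounded functions $[0,T]\to H^3$ that are Lipschitz with values in $L^2$.

The next lemma is proved by the energy method in Section \ref{sec:WP}.

\begin{lemma}[Propagator]\label{lem:S}
There is $\e_0>0$ such that every $\e_0$-admissible $E$ satisfies $|b_3|\le1/4$ and has a propagator $S(t,\tau)$, $t,\tau\in[0,T]$. This is a family of bounded operators on $L^2$, strongly continuous in $(t,\tau)$, with $S(t,t)=I$, $S(t,\tau)S(\tau,\sigma)=S(t,\sigma)$, and the following properties.

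$(i)$ $\|S(t,\tau)h\|_s\le C\|h\|_s$ for $s=0,3$. If $h\in H^3$, then $S(\cdot,\tau)h\in Z$.

$(ii)$ For $h_0\in L^2$ and $g\in L^1([0,T],L^2)$, the function
\begin{equation}\label{duhamel}
h(t)=S(t,0)h_0+\int_0^tS(t,\tau)g(\tau)\,d\tau
\end{equation}
belongs to $C([0,T],L^2)$ and solves $\mL h=g$, $h(0)=h_0$. Conversely, every $h\in Z$ satisfies \eqref{duhamel} with $h_0=h(0)$ and $g=\mL h$.

$(iii)$ Let $\tilde E$ be another $\e_0$-admissible operator, with coefficients $\tilde b_j$ and propagator $\tilde S$. Let $S_0(t,\tau)=e^{-(t-\tau)\pa_x^3}$ be the propagator for $E=0$. Then
\begin{align}
\|(S-\tilde S)(t,\tau)h\|_0&\le C\sum_j\|b_j-\tilde b_j\|_{L^\infty([0,T]\times\T)}\,\|h\|_3,\label{stab1}\\
\|(S-S_0)(t,\tau)h\|_{-3}&\le C|E|\,\|h\|_0 .\label{stab2}
\end{align}
\end{lemma}

\section{Invertibility of the Gramian}\label{sec:gram}

Fix nonnegative functions $\theta\in C_c^\infty(0,T)$ and $\chi\in C_c^\infty(\omega)$ with $\int_0^T\theta\,dt=1$ and $\int_\T\chi\,dx=2\pi$. For an $\e_0$-admissible $E$, define bounded operators on $L^2$ by
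\[
B:=\Lambda\chi\Lambda^{-1},\qquad G:=\int_0^T\theta(t)\,S(T,t)\,B\,S(t,T)\,dt .
\]
Integrals of operators are taken in the strong sense. We write $G_0$ for the operator $G$ when $E=0$.

\begin{lemma}\label{lem:M}
There are bounded operators $M:H^s\to H^{s+2}$ (for all $s$) and $K:L^2\to H^1$, independent of $E$, such that
\[
B=I+[\pa_x^3,M]+K,\qquad \|[E(t),M]\|\le C|E| .
\]
\end{lemma}

\begin{proof}
Since $1-\chi$ has zero mean, there is $m\in C^\infty(\T)$ with $3m'=1-\chi$. Let $J:=(1-\pa_x^2)^{-1}$ and $M:=mJ$. Using $\pa_x^2J=J-I$, we find
\[
[\pa_x^3,M]=(3m'\pa_x^2+3m''\pa_x+m''')J=\chi-1+(3m'+3m''\pa_x+m''')J .
\]
The last term maps $L^2$ to $H^1$, and so does $B-\chi=[\Lambda,\chi]\Lambda^{-1}$. This proves the identity. Next,
\[
[E,M]=[E,m]J-mJ\,[\pa_x^2,E]\,J .
\]
The differential operator $[E,m]$ has order two, and $[\pa_x^2,E]=\sum_j(2b_{j,x}\pa_x^{j+1}+b_{j,xx}\pa_x^j)$ has order four. By Lemma \ref{lem:std}$(i)$ they map $H^2$ to $L^2$ and to $H^{-2}$ respectively, with norm at most $C|E|$.
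\end{proof}

\begin{lemma}\label{lem:formula}
Let $Q(t):=\theta(t)K-\theta'(t)M$. For every $\e_0$-admissible $E$,
\begin{equation}\label{formula}
G=I+\int_0^TS(T,t)\,Q(t)\,S(t,T)\,dt-\int_0^T\theta(t)\,S(T,t)\,[E(t),M]\,S(t,T)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in H^3$, $\ph(t):=S(t,T)\phi$ and $y:=\theta M\ph$. Then $y\in Z$ and $y(0)=y(T)=0$. Since $\mL\ph=0$, Lemma \ref{lem:M} gives
\[
\mL y=\theta'M\ph+\theta[A,M]\ph=\theta(B-I)\ph-Q\ph+\theta[E,M]\ph .
\]
By Lemma \ref{lem:S}$(ii)$, $\int_0^TS(T,t)\mL y(t)\,dt=0$. As $\int_0^T\theta\,dt=1$, this is \eqref{formula} applied to $\phi$. The identity extends to $L^2$ by density.
\end{proof}

\begin{lemma}[The Airy equation]\label{lem:airy}
The operator $G_0$ is invertible on $L^2$.
\end{lemma}

\begin{proof}
In this proof functions are complex-valued. The Airy group is unitary on every $H^s$, so \eqref{formula} shows that $G_0-I$ is bounded from $L^2$ to $H^1$, and hence compact on $L^2$. Thus $V:=\ker G_0$ is a finite-dimensional subspace of $H^1$. By the Fredholm alternative it is enough to prove $V=\{0\}$.

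For $\phi\in L^2$ let $\psi(t):=S_0(t,T)\Lambda^{-1}\phi$. Since $\Lambda$ commutes with $S_0$,
\[
\Lambda^{-1}G_0\phi=\int_0^T\theta(t)\,S_0(T,t)\,\chi\psi(t)\,dt,\qquad
\la\Lambda^{-1}G_0\phi,\Lambda^{-1}\phi\ra=\int_0^T\!\!\int_\T\theta\chi\,|\psi|^2\,dx\,dt .
\]
So $\phi\in V$ if and only if $\psi$ vanishes on the nonempty open set $\{\theta(t)\chi(x)>0\}$. If $\psi$ vanishes there, so does $\psi_x$. Therefore $\pa_x$ maps $V$ into itself. If $V\ne\{0\}$, it contains an eigenfunction $e^{inx}$ of $\pa_x$. But for $\phi=e^{inx}$ the function $\psi$ has no zeros, a contradiction.
\end{proof}

\begin{lemma}[Norm continuity]\label{lem:G}
There is $\e_1\in(0,\e_0]$ such that, for every $\e_1$-admissible $E$, the operator $G$ is invertible and $\|G^{-1}\|\le2\|G_0^{-1}\|$.
\end{lemma}

\begin{proof}
Let $Q_n(t):=\Pi_nQ(t)\Pi_n$. Since $K$ and $M$ are compact on $L^2$, we have $\eta_n:=\sup_t\|Q(t)-Q_n(t)\|\to0$. Also, $Q_n(t)$ maps $H^{-3}$ to $H^3$, with norm bounded by a constant depending on $n$. The difference $S(T,t)Q_nS(t,T)-S_0(T,t)Q_nS_0(t,T)$ equals
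\[
(S-S_0)(T,t)\,Q_n\,S(t,T)+S_0(T,t)\,Q_n\,(S-S_0)(t,T).
\]
By \eqref{stab1} and \eqref{stab2}, its norm on $L^2$ is at most $C_n|E|$. Subtracting \eqref{formula} for $E=0$ from \eqref{formula} for $E$, and using Lemma \ref{lem:M} on the last integral, we get
\[
\|G-G_0\|\le C\eta_n+C_n|E| ,
\]
with $C$ independent of $n$. Choose first $n$ and then $\e_1$ so that the right-hand side is at most $1/(2\|G_0^{-1}\|)$. The Neumann series gives the result.
\end{proof}

\section{Controllability}\label{sec:con}

Let $E$ be $\e_1$-admissible, $U_0,U_T\in L^2$ and $g\in C([0,T],L^2)$. We define
\begin{equation}\label{control}
\begin{gathered}
\phi:=G^{-1}\Big(U_T-S(T,0)U_0-\int_0^TS(T,t)g(t)\,dt\Big),\qquad \ph(t):=S(t,T)\phi,\\
U(t):=S(t,0)U_0+\int_0^tS(t,\tau)\big(\theta(\tau)B\ph(\tau)+g(\tau)\big)\,d\tau .
\end{gathered}
\end{equation}

\begin{theorem}[Linear control problem]\label{thm:lin}
$(i)$ The functions $U,\ph$ belong to $C([0,T],L^2)\cap C^1([0,T],H^{-3})$ and satisfy
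\[
\mL U=\theta B\ph+g,\qquad \mL\ph=0,\qquad U(0)=U_0,\qquad U(T)=U_T,
\]
\begin{equation}\label{linest}
\|U\|_{T,0}+\|\ph\|_{T,0}+\|U_t\|_{T,-3}+\|\ph_t\|_{T,-3}\le C\big(\|U_0\|_0+\|U_T\|_0+\|g\|_{T,0}\big).
\end{equation}

$(ii)$ Fix $U_0,U_T$. Let $E_n$ be $\e_1$-admissible operators whose coefficients converge uniformly to those of $E$, and let $g_n\to g$ in $C([0,T],L^2)$. Then the corresponding functions $U_n$ converge to $U$ in $C([0,T],L^2)$.
\end{theorem}

\begin{proof}
$(i)$ The equations follow from Lemma \ref{lem:S}$(ii)$, and $U(T)=U_T$ by the definition of $G$. Lemmas \ref{lem:S}$(i)$ and \ref{lem:G} give the bounds in $L^2$. The statements on $U_t$ and $\ph_t$ then follow from the equations and \eqref{Emap}.

$(ii)$ The propagators $S_n$ of $E_n$ are uniformly bounded on $L^2$, and $H^3$ is dense in $L^2$. So \eqref{stab1} implies that $S_n(t,\tau)h\to S(t,\tau)h$ in $L^2$, uniformly for $t,\tau\in[0,T]$ and $h$ in any compact subset of $L^2$. Hence the Gramians $G_n$ converge strongly to $G$. Since $G_n^{-1}-G^{-1}=G_n^{-1}(G-G_n)G^{-1}$ and $\|G_n^{-1}\|\le C$, their inverses converge strongly too. We can therefore pass to the limit in the three formulas \eqref{control} in turn, uniformly in $t$.
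\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Existence}

For $0\le\rho\le1$, let $\mK$ be the set of functions $v:[0,T]\to H^k$ such that
\[
\|v(t)\|_k\le\rho,\qquad \|v(t)-v(t')\|_{k-3}\le\rho|t-t'|\qquad\text{for all }t,t'\in[0,T].
\]
It is a nonempty, convex, compact subset of the Banach space $Y:=C([0,T],C^{k-1}(\T))$. Indeed, closed balls of $H^k$ are compact in $C^{k-1}$, and by Sobolev embedding and interpolation
\[
\|v(t)-v(t')\|_{C^{k-1}}\le C\|v(t)-v(t')\|_{k-\frac14}\le C|t-t'|^{1/12}.
\]
So $\mK$ is relatively compact by the Arzel\`a--Ascoli theorem. It is closed because Sobolev norms are weakly lower semicontinuous.

Let $v\in\mK$. Since $k\ge10$, Lemmas \ref{lem:diff} and \ref{lem:std}$(ii)$ give
\[
\|b_j(v(t))\|_6\le C\|v(t)\|_{10},\qquad \|b_j(v(t))-b_j(v(t'))\|_3\le C\|v(t)-v(t')\|_7 .
\]
Thus $E(v)$ is $\e_1$-admissible if $\rho\le\rho_0$, for some constant $\rho_0\in(0,1]$. Moreover $R(v)$ is continuous on $[0,T]\times\T$ and $|R(v)|\le C\rho^2$. Let $U,\ph$ be given by \eqref{control} with
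\[
E=E(v),\qquad g=-R(v),\qquad U_0=\Lambda u_{in},\qquad U_T=\Lambda u_{end},
\]
and define $\Gamma(v):=\Lambda^{-1}U$. By \eqref{linest}, there is a constant $C_1$, independent of $\rho$ and $\delta$, such that
\[
\|\Gamma(v)\|_{T,k}+\|\pa_t\Gamma(v)\|_{T,k-3}\le C_1(\delta+\rho^2).
\]
We take $\rho:=2C_1\delta$, and we fix $\delta_*$ so small that $\rho\le\min\{\rho_0,1/(2C_1)\}$. Then $\Gamma$ maps $\mK$ into itself.

If $v_n\to v$ in $\mK$ for the norm of $Y$, then $b_j(v_n)\to b_j(v)$ and $R(v_n)\to R(v)$ uniformly, because these functions involve at most $k-1$ derivatives. By Theorem \ref{thm:lin}$(ii)$, $\Gamma(v_n)\to\Gamma(v)$ in $C([0,T],H^k)$, and hence in $Y$. So $\Gamma$ is a continuous self-map of a nonempty compact convex subset of a Banach space. By Schauder's theorem it has a fixed point $u$.

Let $U=\Lambda u$ and $\ph$ be the functions associated with $v=u$, and set
\[
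f:=\theta\chi\Lambda^{-1}\ph .
\]
Then $f$ vanishes for $x\notin\omega$, $u(0)=u_{in}$ and $u(T)=u_{end}$. By \eqref{diffeq},
\[
\Lambda\big[u_t+u_{xxx}+\mN(x,u,u_x,u_{xx},u_{xxx})\big]=U_t+U_{xxx}+E(u)U+R(u)=\theta B\ph=\Lambda f .
\]
Hence $u$ solves \eqref{eq}.

\subsection{Regularity in time}

By Theorem \ref{thm:lin}$(i)$, $u$ and $f$ belong to $C([0,T],H^k)\cap C^1([0,T],H^{k-3})$, with norms at most $C\delta$. By Lemma \ref{lem:std}$(ii)$, the coefficients $b_j(u)$ then belong to $C([0,T],H^6)\cap C^1([0,T],H^3)$, with norms at most $C$. We can therefore differentiate $\ph_t=-A\ph$ in time, and Lemma \ref{lem:std}$(i)$ gives
\[
\ph_{tt}=-A\ph_t-\sum_j\big(\pa_tb_j(u)\big)\pa_x^j\ph\ \in C([0,T],H^{-6}),\qquad \|\ph_{tt}\|_{T,-6}\le C\delta .
\]
So $f\in C^2([0,T],H^{k-6})$ and $\|f_{tt}\|_{T,k-6}\le C\delta$. Finally, by Lemma \ref{lem:std}$(ii)$ the right-hand side of
\[
u_t=f-u_{xxx}-\mN(x,u,u_x,u_{xx},u_{xxx})
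\]
belongs to $C^1([0,T],H^{k-6})$, with time derivative bounded by $C\delta$. This proves \eqref{bound}.

\subsection{Uniqueness}

Let $\tilde u\in C([0,T],H^9)\cap C^1([0,T],H^6)$ solve \eqref{eq} with the same $f$ and $\tilde u(0)=u_{in}$. As in \cite{BFH}, we linearize along the segment from $u$ to $\tilde u$. The difference $h:=\tilde u-u\in Z$ solves
\[
h_t+h_{xxx}+\sum_{j=0}^3\tilde b_j\pa_x^jh=0,\qquad
\tilde b_j:=\int_0^1a_j\big(x,u+\lambda h,\dots,\pa_x^3(u+\lambda h)\big)\,d\lambda .
\]
Here $\tilde b_j\in C([0,T],H^6)\cap C^1([0,T],H^3)$ by Lemma \ref{lem:std}$(ii)$, and $\tilde b_2=2\pa_x\tilde b_3$ by \eqref{structure}.

The set of times at which $h$ vanishes is closed and contains $0$. If $h(t_0)=0$, then $\tilde b_3(t_0)=b_3(u(t_0))$ is bounded by $1/4$, so $|\tilde b_3|\le1/2$ for $t$ near $t_0$. The energy estimate of Lemma \ref{lem:energy}, with $c=2$, shows that $h=0$ near $t_0$. The set is therefore also open in $[0,T]$, and $\tilde u=u$. This completes the proof of Theorem \ref{thm:main}. \qed

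\section{Appendix A. Well-posedness of linear operators}\label{sec:WP}

Lemma \ref{lem:S} is of the type proved by Kato \cite{Kato} for abstract evolution equations. We give a direct proof, starting from a weighted energy estimate as in \cite{CKS,AAW}.

\begin{lemma}[Energy estimate]\label{lem:energy}
Assume that $|E|<\infty$, $|b_3|\le1/2$ and $b_2=c\,\pa_xb_3$ for some $c\in\R$. Let $w:=(1+b_3)^{\frac{2c}3-1}$. Then every $h\in Z$ satisfies
\begin{gather}
\Big|\frac d{dt}\la wh,h\ra-2\la w\mL h,h\ra\Big|\le C\|h\|_0^2\qquad\text{for almost every }t,\label{en1}\\
\|h(t)\|_0\le C\Big(\|h(\tau)\|_0+\Big|\int_\tau^t\|\mL h(\sigma)\|_0\,d\sigma\Big|\Big)\qquad\text{for all }t,\tau.\label{en2}
\end{gather}
The constant $C$ depends on $c$, $T$ and an upper bound for $|E|$. The same holds on any subinterval of $[0,T]$.
\end{lemma}

\begin{proof}
Let $p:=w(1+b_3)$. The exponent in $w$ is chosen so that $wb_2=\frac32p_x$. Since $hh_{xxx}=\frac12(h^2)_{xxx}-\frac32(h_x^2)_x$ and $hh_{xx}=\frac12(h^2)_{xx}-h_x^2$, the terms in $h_x^2$ cancel when we integrate by parts:
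\begin{align*}
\la wAh,h\ra&=\int_\T\big(p\,h_{xxx}+\tfrac32p_xh_{xx}+wb_1h_x+wb_0h\big)h\,dx\\
&=\int_\T\big(\tfrac14p_{xxx}-\tfrac12(wb_1)_x+wb_0\big)h^2\,dx .
\end{align*}
The coefficient of $h^2$ is bounded, and so is $w_t$. This gives \eqref{en1}. Since $w$ is bounded above and below by positive constants, Gronwall's lemma gives \eqref{en2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:S}]
Take $\e_0\le1$ so small that $|b_3|\le1/4$, and let $w$ be the weight above with $c=k+2$.

\emph{Solutions with data in $H^3$.} Fix $\tau\in[0,T]$ and $h_0\in H^3$. Let $h_n(t)=\Pi_nh_n(t)$ solve the Galerkin problem
\begin{equation}\label{gal}
\Pi_n(w\mL h_n)=0,\qquad h_n(\tau)=\Pi_nh_0 .
\end{equation}
Since $\Pi_nw\Pi_n$ is positive definite on the range of $\Pi_n$, this is a linear ODE with Lipschitz coefficients. In particular $\dot h_n:=\pa_th_n$ is Lipschitz in $t$.

Testing \eqref{gal} against $\dot h_n$ gives $\|\dot h_n\|_0\le C\|h_n\|_3$. Conversely, \eqref{gal} can be written as
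\[
\pa_x^3h_n=-\Pi_n\big(w\dot h_n+(wA-\pa_x^3)h_n\big),
\]
and $\|(wA-\pa_x^3)h_n\|_0\le C\e_0\|h_n\|_3$. For $\e_0$ small we deduce
\begin{equation}\label{ell}
\|h_n\|_3\le C\big(\|h_n\|_0+\|\dot h_n\|_0\big).
\end{equation}
Now $\la w\mL h_n,h_n\ra=0$. Differentiating \eqref{gal} in time and using \eqref{ell},
\[
|\la w\mL\dot h_n,\dot h_n\ra|=|\la w_t\dot h_n+(wA)_th_n,\dot h_n\ra|\le C\big(\|h_n\|_0^2+\|\dot h_n\|_0^2\big).
\]
We apply \eqref{en1} to $h_n$ and $\dot h_n$, and Gronwall's lemma to $\la wh_n,h_n\ra+\la w\dot h_n,\dot h_n\ra$. With \eqref{ell}, this yields
\[
\|h_n\|_{T,3}+\|\dot h_n\|_{T,0}\le C\|h_0\|_3 .
\]
A subsequence converges in $C([0,T],L^2)$, and weakly in $L^2([0,T],H^3)\cap H^1([0,T],L^2)$, to a function $h\in Z$ with $\mL h=0$, $h(\tau)=h_0$ and $\|h\|_{T,3}+\|h_t\|_{L^\infty L^2}\le C\|h_0\|_3$.

By \eqref{en2} this solution is unique in $Z$. So $S(t,\tau)h_0:=h(t)$ satisfies the composition law and, again by \eqref{en2}, extends to $L^2$ with the bounds in $(i)$. For $h_0\in H^3$ the function $S(t,\tau)h_0$ is Lipschitz in $t$ with values in $L^2$. It is also Lipschitz in $\tau$, because $S(t,\tau')-S(t,\tau)=S(t,\tau')(I-S(\tau',\tau))$. Strong continuity on $L^2$ follows by density.

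\emph{Proof of $(ii)$.} The identity $S(t,\tau)h_0=h_0-\int_\tau^tA(\sigma)S(\sigma,\tau)h_0\,d\sigma$ holds for $h_0\in H^3$. By density it holds in $H^{-3}$ for $h_0\in L^2$. By Fubini's theorem, the function \eqref{duhamel} then satisfies $h(t)=h_0+\int_0^t(g-Ah)\,d\sigma$. This is the first assertion.

Now let $h\in Z$, and choose $g_l\in C([0,T],H^3)$ converging to $\mL h$ in $L^1([0,T],L^2)$. Let $y_l$ be given by \eqref{duhamel} with data $h(0)$ and $g_l$. It is bounded in $H^3$ by $(i)$, so it belongs to $Z$ by the equation. By \eqref{en2}, $\|y_l-h\|_{T,0}\to0$, and we pass to the limit in \eqref{duhamel}.

\emph{Proof of $(iii)$.} For $h\in H^3$, the function $y(t):=(S-\tilde S)(t,\tau)h$ belongs to $Z$, vanishes at $t=\tau$, and solves $\mL y=(\tilde E-E)\tilde S(t,\tau)h$. So \eqref{stab1} follows from \eqref{en2} and $(i)$. Duhamel's formula for the Airy group gives
\[
(S-S_0)(t,\tau)h=-\int_\tau^tS_0(t,\sigma)E(\sigma)S(\sigma,\tau)h\,d\sigma\qquad\text{in }H^{-3},
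\]
and \eqref{stab2} follows from \eqref{Emap} with $s=0$.
\end{proof}

\section{Appendix B. Products and compositions}\label{sec:std}

\begin{lemma}\label{lem:std}
Let $p\ge1$ and $q\ge0$ be integers.

$(i)$ For every integer $s$ with $|s|\le p$, one has $\|ah\|_s\le C_p\|a\|_p\|h\|_s$.

$(ii)$ If $F\in C^{p+2}(\T\times\R^{q+1})$, the map $u\mapsto F(x,u,\dots,\pa_x^qu)$ is of class $C^1$ from $H^{p+q}$ to $H^p$, and it is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
Both facts are classical. For $s\ge0$, $(i)$ follows from Leibniz' rule and $H^1\subset L^\infty$; the case $s<0$ follows by duality. For $(ii)$, expand the $x$-derivatives of the composition up to order $p$ by the chain rule. Each term contains at most one factor $\pa_x^{p+q}u$, and its other factors are bounded. So the map is continuous, and bounded on bounded sets, as soon as $F\in C^p$. Apply this to the first and second derivatives of $F$, and use Taylor's formula and $(i)$.
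\end{proof}

\end{document}
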